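# Demixing in continuum Potts models with interactions of infinite range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that symmetric $q$-type particle systems in $\mathbb R^d$, $d\ge2$, with potentials of infinite range demix at large activity, at every temperature. If only unlike particles interact, it suffices that their repulsion is bounded below near the origin. We also allow a soft potential between all particles, which may be repulsive at all distances, provided the excess repulsion between unlike particles is bounded below on a large enough ball. This lifts the two range restrictions in the theorem of Georgii and Häggström. It establishes the phase transition of the Gaussian mixture of Stillinger and Helfand, and of symmetric Gaussian-core, Yukawa and inverse-power mixtures. Following Adams and Eyers, we measure the cost of inserting particles by the expected number of random-cluster components they reach. We bound this number in terms of the defects of the configuration, and then sum over trees of defects.

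## 1. Introduction and results

### 1.1. Introduction

A fluid in which unlike particles repel each other more strongly than like ones is expected to separate at high density. Ruelle [Rue71] proved this for the hard-core model of Widom and Rowlinson [WR70]. Lebowitz and Lieb [LL72] treated a soft repulsion, and Chayes, Chayes and Kotecký [CCK95] gave a random-cluster proof of Ruelle's result. The general theorem is due to Georgii and Häggström [GH96], and covers any number of types at any temperature. It has two restrictions. The repulsion between unlike particles must have finite range, and a background potential acting between all particles may be repulsive only at short distances.

Several standard models violate these restrictions. One is the Gaussian mixture of Stillinger and Helfand [SH64], which is older than the Widom–Rowlinson model. Its critical point has been studied by series expansions and by simulation [LF96, SGMC00], but to our knowledge the existence of the transition has not been proved. The same is true for mixtures of Gaussian-core particles [LBH00], Yukawa particles and inverse-power soft spheres.

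Other rigorous work concerns different interactions. It covers ferromagnetic fluids [GG86], Kac potentials [DMPV08], hard cores with random radii [DH19], and repulsions acting only along the Delaunay graph [AE16, AE17]. More recent results treat saturated interactions [DR26] and specially constructed one-component potentials [OAI26].

In this paper we prove demixing without either restriction. Our starting point is the idea by which Adams and Eyers [AE17] handle the unbounded degrees of the Delaunay graph. In the random-cluster representation, a new particle pays a factor $q^{-1}$ for each connected component it reaches, however many neighbours it has. By Jensen's inequality only the expected number of these components matters. That number can be small because neighbours lying close together are usually already connected.

### 1.2. Remarks on interactions of infinite range

For a lattice ferromagnet, long bonds can be discarded by monotonicity. In the continuum the interaction also changes the law of the positions, and no such comparison is available.

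The proofs in [GH96, AE17] instead bound the cost of an insertion uniformly in the surrounding configuration. With infinite range this is impossible in general. A new particle can reach arbitrarily many distant components, and a distant crowd can make its background energy arbitrarily large.

We therefore give up uniformity. All particles in the well-connected part of the system belong to clusters attached to the boundary, and reaching them costs nothing. So the non-uniform part of the cost comes only from *defects*, and it is bounded by a sum of pair terms $w(\gamma,\gamma')$.

We then draw an auxiliary arrow from $\gamma$ to $\gamma'$ with probability $1-e^{-w(\gamma,\gamma')}$, and repair all defects reachable from a given one. The probability that no arrow leaves this family cancels the non-uniform cost exactly. What remains is a sum over trees, which needs only integrability of the potentials.

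Grouping distant defects goes back to Fröhlich and Spencer [FS82]. The induction on trees is the usual one from cluster expansions [KP86].

### 1.3. Setup

Fix integers $d,q\ge2$, and let $\|x\|$ be the maximum norm. A marked configuration $\boldsymbol\zeta$ is a locally finite set $\zeta\subset\mathbb R^d$ with a type in $\{1,\dots,q\}$ at each point. Particles $(x,t)$ and $(y,t')$ have energy
$$\psi(x-y)+\varphi(x-y)\mathbf 1\{t\ne t'\}.$$
Here $\psi:\mathbb R^d\to(-\infty,\infty]$ and $\varphi:\mathbb R^d\to[0,\infty]$ are even and measurable, and the inverse temperature is absorbed in them. We write $f=1-e^{-\varphi}$, and $\psi_\pm$ for the positive and negative parts of $\psi$. Let $h(x,t,\boldsymbol\zeta)$ be the total energy between $(x,t)$ and $\boldsymbol\zeta$.

Our assumptions are as follows.

**(A1)** $\int f\,dx<\infty$.

**(A2)** Either $\psi\equiv0$, or both of the following hold.

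- The function $\psi$ is finite almost everywhere, and $T(r):=\int_{\|x\|\ge r}\psi_+\,dx$ is finite for some $r$.
- There are $s,c>0$ such that $\psi\ge c$ on $\{\|x\|<s\}$ and
$$a:=\sum_{i\in\mathbb Z^d}a(i)\le \frac c6,\qquad\text{where } a(i):=\sup_{\|x-si\|<s}\psi_-(x).$$

The second condition holds if $\psi\ge0$ and $\psi$ is bounded below by a positive constant near $0$. It also holds if $\|x\|^d\psi(x)\to\infty$ as $x\to0$ and $\psi_-(x)\le C(1+\|x\|)^{-d-1}$, since then $a=O(s^{-d})$ as $s\to0$.

If $\psi\not\equiv0$, we fix an integer multiple $\ell$ of $s$ such that
$$T(\ell/4)\le \frac{c\,s^d}{96\cdot4^d}.\tag{1.1}$$
If $\psi\equiv0$, then $\ell>0$ is arbitrary, and we put $s=\ell$ and $c=a=0$.

**(A3)** $p:=\inf_{\|x\|<2\ell}f(x)>0$.

All three assumptions are preserved, with the same $\ell$, when both potentials are multiplied by a positive constant. Thus they do not involve the temperature.

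**Definition.** Let $P$ be a probability measure on marked configurations for which the mean number of particles in a unit cube is uniformly bounded. It is a *Gibbs measure* with activity $z>0$ if, for all measurable $\Phi\ge0$,
$$\int\sum_{(x,t)\in\boldsymbol\zeta}\Phi\big(x,t,\boldsymbol\zeta\setminus(x,t)\big)\,dP=z\sum_{t=1}^q\iint\Phi(x,t,\boldsymbol\zeta)\,e^{-h(x,t,\boldsymbol\zeta)}\,dx\,dP.\tag{1.2}$$

This is equivalent to the DLR equations [NZ79].

We partition space into *boxes* $\Delta_i=s(i+[0,1)^d)$ and into *cells* $Q_b=\ell(b+[0,1)^d)$, where $i,b\in\mathbb Z^d$. Each cell is a union of boxes. We write $n_i$ for the number of particles in $\Delta_i$.

Let $\mathbb L=\{-L,\dots,L\}^d$ and $\Lambda=\bigcup_{b\in\mathbb L}Q_b$. Let $\partial\Lambda$ be the union of the cells with $\|b\|=L$. Let $\mathsf L_D=\sum_{k\ge0}\frac{z^k}{k!}dx_1\cdots dx_k$ be the unnormalised Poisson measure on a bounded set $D$.

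The finite-volume measure $P_\Lambda$ is obtained from $\mathsf L_\Lambda$ by summing over types with weight $e^{-\text{energy}}$, subject to the condition that all particles in $\partial\Lambda$ have type $1$. It is well defined because
$$H(\zeta):=\sum_{\{x,y\}\subset\zeta}\psi(x-y)\ge\sum_i\Big(\frac{c-a}2\,n_i^2-\frac c2\,n_i\Big).\tag{1.3}$$
Let $\overline P_\Lambda$ be the average of $P_\Lambda$ over the shifts by $-x$, with $x$ uniform in $\Lambda$.

### 1.4. Results and remarks

**Proposition 1.1 (Existence of Gibbs measures).** *Assume (A1) and (A2), and let $z>0$. Along a subsequence $L\to\infty$, the measures $\overline P_\Lambda$ converge on all bounded measurable local functions to a translation-invariant Gibbs measure.*

**Theorem 1.2 (Phase transition).** *Assume (A1)–(A3). For all sufficiently large $z$ there are $q$ distinct translation-invariant Gibbs measures $P^1,\dots,P^q$, obtained from one another by permuting the types. For every cube $\Delta$ of side at least $2\ell$,*
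$$P^t\big(\Delta\text{ is non-empty and contains only particles of type }t\big)\to1\qquad\text{as }z\to\infty.\tag{1.4}$$
*If $\psi\equiv0$, the convergence is exponentially fast in $z$.*

The following models satisfy (A1)–(A3) for every choice of $\ell$. We write $r$ for the Euclidean distance.

**Corollary 1.3.** *For all $d,q\ge2$ and every temperature, each of the following models has at least $q$ translation-invariant Gibbs measures at large activity.*

1. *The Stillinger–Helfand mixture: $\psi\equiv0$ and $f=e^{-r^2}$.*
2. *The Gaussian-core mixture, with like potential $Ae^{-r^2/R^2}$ and unlike potential $A'e^{-r^2/R'^2}$, where $A'>A>0$ and $R'\ge R>0$.*
3. *The mixtures with like potential $Au$ and unlike potential $A'u$, where $A'>A\ge0$ and either $u=e^{-r}/r$ or $u=r^{-k}$ with $k>d$.*
4. *For $d\le5$, the Lennard-Jones mixture with like potential $Ar^{-12}-Br^{-6}$ and unlike potential $A'r^{-12}-B'r^{-6}$, where $A'\ge A>0$, $B'\le B$ and $(A',B')\ne(A,B)$.*

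**Remark (Decay).** For $\psi\equiv0$, no decay assumption is needed at all. If $\int f=\infty$, then $\sum_y\varphi(x-y)=\infty$ almost surely for a Poisson process. The $q$ single-type Poisson processes then satisfy (1.2) for every $z$. So every repulsion that is bounded below near the origin produces demixing at large activity.

**Remark (Scope).** Theorem 1.2 does not contain the result of [GH96], which allows hard cores and more general superstable backgrounds. For $\psi\not\equiv0$, assumption (A3) requires $\varphi$ to be positive up to a distance determined by $\psi$. We do not treat $d=1$ or asymmetric mixtures, and we do not classify all Gibbs measures.

Section 2 introduces the random-cluster measure and proves percolation. The estimates on the number of connected components used there are proved in Section 3. Section 4 takes the infinite-volume limit.

## 2. The random cluster method

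### 2.1. Random cluster measure

Given a finite set $\zeta\subset\Lambda$, let $\mu_\zeta$ join each pair $\{x,y\}$ independently with probability $f(x-y)$. Write $\omega=(\zeta,E)$ for the resulting graph.

A cluster of $\omega$ is *wired* if it has a point in $\partial\Lambda$, and *free* otherwise. Let $K(\omega)$ be the number of free clusters. Adding an edge lowers $K$ by $0$ or $1$, and adding an isolated point raises it by $0$ or $1$.

As in [CCK95, GH96], define
$$C_\Lambda(d\omega)=Z_\Lambda^{-1}\,q^{K(\omega)}e^{-H(\zeta)}\,\nu(d\omega),\qquad \nu(d\omega)=\mathsf L_\Lambda(d\zeta)\,\mu_\zeta(dE).$$

### 2.2. Percolation

**Proposition 2.1.** *Assume (A1)–(A3). There is a function $\varepsilon_*(z)\to0$, exponentially small if $\psi\equiv0$, such that for all $L$ and all $b\in\mathbb L$,*
$$C_\Lambda\big(Q_b\text{ is non-empty and all its points belong to wired clusters}\big)\ge1-\varepsilon_*(z).$$

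We prove this in four steps.

**Step 1: Coarse graining.** We use an integer $n\ge1$ and a real number $N\ge1$, both chosen in Step 4. Put
$$m=8n,\qquad \overline N=(\ell/s)^dN,$$
and assume that $m\le\overline N$.

A box is *crowded* if $n_i>N$. Points outside crowded boxes are *regular*, so a cell has at most $\overline N$ regular points.

A cell $b\in\mathbb L$ is *sparse* if it has fewer than $n$ regular points. A non-sparse cell $b$ is *broken* if one of the following holds:

- the graph induced on its regular points is disconnected;
- for some coordinate vector $e_j$, the cell $b+e_j$ lies in $\mathbb L$ and is not sparse, and no edge joins the regular points of the two cells.

A cell is *bad* if it is sparse, is broken, or contains a crowded box. Otherwise it is *good*. All points in a nearest-neighbour component of good cells lie in one cluster. If such a component contains a cell of $\partial\Lambda$, we call its cells *anchored*. Otherwise we call it an *island*. Anchored cells have the property in Proposition 2.1.

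Two cells are $*$-adjacent if $\|b-b'\|=1$. A *contour* $\gamma$ of $\omega$ is a $*$-connected component $\Gamma_\gamma$ of the bad cells, together with the following labels:

- its set $S_\gamma$ of sparse cells;
- its set $B_\gamma$ of broken cells;
- its set $O_\gamma$ of crowded boxes, with their occupation numbers $k_i>N$.

Let $\mathfrak c(\omega)$ be the set of contours of $\omega$. Sums over $\gamma$ run over all labelled sets that can occur as contours.

Let $V(\gamma)$ be the complement of the infinite nearest-neighbour component of $\mathbb Z^d\setminus\Gamma_\gamma$. The exterior boundary of an island consists of bad cells, so by Lemma A.1 it lies in a single contour. We say that this contour *owns* the island. A contour also owns its own cells. Thus every non-anchored cell is owned by a contour $\gamma$ and lies in $V(\gamma)$.

Let $k_\gamma(b)$ be the sum of $k_i$ over the boxes of $O_\gamma$ inside $Q_b$. Define
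$$u_\gamma(b)=2m\,\mathbf 1\{b\in S_\gamma\}+k_\gamma(b),\qquad v_\gamma(b)=\overline N\,\mathbf 1\{b\in V(\gamma)\}+k_\gamma(b).$$
A cell $b$ owned by $\gamma$ contains at most $v_\gamma(b)$ points.

Let $Q_b^\circ$ be the cube of side $\ell/2$ concentric with $Q_b$, and write $|Q^\circ|=(\ell/2)^d$. Put $D_b=Q_b^\circ-Q_0$, and define three kernels on $\mathbb Z^d$:
$$F(b)=\frac1{|Q^\circ|}\int_{D_b}f,\qquad \Psi(b)=\frac{\mathbf 1\{b\ne0\}}{|Q^\circ|}\int_{D_b}\psi_+,\qquad G(b)=\sup_{\|x-\ell b\|<\ell}\psi_-(x).$$
Each point lies in at most $2^d$ of the sets $D_b$, and $D_b\subset\{\|x\|\ge\ell/4\}$ for $b\ne0$. Writing $|\cdot|_1$ for the $\ell^1$ norm, we obtain
$$|F|_1\le\frac{4^d}{\ell^d}\int f,\qquad|\Psi|_1\le\frac{4^d}{\ell^d}\,T(\ell/4),\qquad|G|_1\le2^da.\tag{2.1}$$
Hence $J:=F\log q+\Psi+G$ is summable.

For a kernel $I$ and a family $\mathcal C\subset\mathfrak c(\omega)$, set
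$$w_I(\gamma,\gamma')=\sum_{b,b'}u_\gamma(b)I(b-b')v_{\gamma'}(b'),\qquad W_I=\sum_{\gamma\in\mathcal C}\ \sum_{\gamma'\in\mathfrak c(\omega)\setminus\mathcal C}w_I(\gamma,\gamma').$$
The number $w_I(\gamma,\gamma')$ depends only on the two labelled contours.

**Step 2: Repairing a family of contours.** Fix a family $\mathcal C$ for which the event $\mathcal A=\{\mathcal C\subset\mathfrak c(\omega)\}$ is non-empty. Let $\Gamma,S,B,O$ be the unions of the corresponding sets over $\gamma\in\mathcal C$. Let $\mathsf R$ be the union of the cells in $S$ and the boxes in $O$, and put $X=\zeta\cap\mathsf R$.

A pair of points of $\zeta\setminus\mathsf R$ is *local* if, for some $b\in B$, one point lies in $Q_b$ and the other lies in $Q_b$ or in some $Q_{b+e_j}$.

Let $\xi$ be the graph on $\zeta\setminus\mathsf R$ formed by the non-local edges of $\omega$. Let $\xi^*$ be $\xi$ with all local pairs added as edges. The measure $\nu$ factorises as
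$$\nu(d\omega)=\nu_{\rm out}(d\xi)\,\nu_{\rm in}(d\omega\mid\xi).$$
Under $\nu_{\rm in}$, the set $X$ has law $\mathsf L_{\mathsf R}$, and the local pairs and the pairs meeting $X$ are joined independently.

For $b\in B$, let $\kappa_b$ be the number of components of the graph induced by $\omega$ on $(\zeta\setminus\mathsf R)\cap Q_b$. Let $\mathcal B_b$ be the event that $\kappa_b\ge2$, or that for some $j$ with $b+e_j\in\mathbb L\setminus S$ no local edge joins $Q_b$ to $Q_{b+e_j}$. This event depends only on $\xi$ and the local edges, and it contains $\mathcal A$.

We next describe how to refill $\mathsf R$. Since $\psi$ is finite almost everywhere, there is $E_m\in[0,\infty)$ such that $m$ independent uniform points in $Q_b^\circ$ have $H\le E_m$ with probability at least $1/2$. If $\psi\equiv0$ we take $E_m=0$.

Independently for each $b\in S$, place $m$ uniform points in $Q_b^\circ$, conditioned on this event. Call the resulting set $X'$. Complete $\xi\cup X'$ to a graph $\omega'$ by drawing the local pairs and the pairs meeting $X'$ independently. Write $\widehat{\mathbb E}$ for expectation over this procedure. Each new point has density at most $2/|Q^\circ|$ on its cube.

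Let $N^{\rm cc}$ be the number of free clusters of $\xi^*$ that are joined to $X'$ by an edge.

**Theorem 2.2 (Number of connected components).** *There is $n_1=n_1(d,q,p)$ such that the following holds for $n\ge n_1$. Let $\omega\in\mathcal A$, let $\xi$ be its outer part, and put $\eta=e^{-pn/4}$.*

*(a) We have*
$$K(\omega)\le K(\xi^*)+|X|+\sum_{b\in B}(\kappa_b-1+d).$$

*(b) If the local edges are redrawn independently, given $\xi$, then*
$$\mathbb E\prod_{b\in B}q^{\kappa_b-1+d}\,\mathbf 1_{\mathcal B_b}\le\eta^{|B|}.$$

*(c) We have $K(\omega')\ge K(\xi^*)-N^{\rm cc}$ and*
$$\widehat{\mathbb E}N^{\rm cc}\le(2d+1)|\Gamma|+W_F(\omega).$$

The proof is given in Section 3. To state its consequence, define
$$g=\frac{(z|Q^\circ|)^m}{2\,m!}\,e^{-E_m-2m\overline N|\Psi|_1},\qquad \delta=\frac{e^{aNn}}{g}\sum_{k<n}\frac{(qz\ell^d)^k}{k!},$$
$$\theta(k)=\frac{(qzs^d)^k}{k!}\,e^{-ck^2/4+ck/2},\qquad \rho(\gamma)=q^{(2d+1)|\Gamma_\gamma|}\,\delta^{|S_\gamma|}\,\eta^{|B_\gamma|}\prod_{i\in O_\gamma}\theta(k_i).$$

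**Lemma 2.3.** *For $n\ge n_1$,*
$$\int_{\mathcal A}e^{-W_J}\,dC_\Lambda\le\prod_{\gamma\in\mathcal C}\rho(\gamma).$$

*Proof.* Fix $\omega\in\mathcal A$. We may assume $H(\zeta)<\infty$. Write $H(\xi)=H(\zeta\setminus\mathsf R)$ and
$$Z(\xi)=\int q^Ke^{-H}\,d\nu_{\rm in}(\cdot\mid\xi).$$

*Insertion.* Restrict this integral to the point sets $X'$ allowed by the refilling. Their $\mathsf L_{\mathsf R}$-measure is at least $\big((z|Q^\circ|)^m/(2\,m!)\big)^{|S|}$.

Consider a new point in a cell $b\in S$. Its mean $\psi_+$-energy with a given point in a cell $b'\ne b$ is at most $2\Psi(b-b')$. Each cell contains at most $\overline N$ points that are either new, or regular points of $\xi$. All other points of $\xi$ lie in crowded boxes of contours outside $\mathcal C$.

So $H(\omega')-H(\xi)$ is at most a non-negative random variable with mean at most
$$|S|\big(E_m+2m\overline N|\Psi|_1\big)+W_\Psi.$$
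Jensen's inequality and Theorem 2.2(c) now give
$$Z(\xi)\ge g^{|S|}\,q^{K(\xi^*)-(2d+1)|\Gamma|}\,e^{-H(\xi)-W_\Psi-W_F\log q}.\tag{2.2}$$

*Removal.* The difference $H(\zeta)-H(\xi)$ is the energy of the pairs that meet $X$. Each such pair belongs to at least one of four classes.

- Pairs inside one box of $O$ contribute at least $\sum_{i\in O}ck_i(k_i-1)/2$.
- Pairs formed by a point of $X$ and a regular point contribute at least $-aN|X|$.
- Pairs in two different boxes of $O$ contribute at least $-\frac12\sum_{i,j\in O}a(i-j)k_ik_j\ge-\frac a2\sum_{i\in O}k_i^2$.
- Pairs formed by a point of $X$ and a point in a crowded box outside $O$ contribute at least $-W_G$. Indeed, a cell $b\in\Gamma_\gamma$ contains at most $u_\gamma(b)$ points of $X$.

Now $|X|\le n|S|+\sum_{i\in O}k_i$, while $N<k_i$ and $a\le c/6$. Therefore
$$H(\zeta)-H(\xi)\ge\sum_{i\in O}\Big(\frac c4k_i^2-\frac c2k_i\Big)-aNn|S|-W_G.\tag{2.3}$$

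*Comparison.* Combining (2.2), (2.3) and Theorem 2.2(a), we get on $\mathcal A$
$$e^{-W_J}q^{K(\omega)}e^{-H(\zeta)}\le Z(\xi)\,q^{(2d+1)|\Gamma|}\Big(\frac{e^{aNn}}g\Big)^{|S|}q^{|X|}\prod_{i\in O}e^{-ck_i^2/4+ck_i/2}\prod_{b\in B}q^{\kappa_b-1+d}\mathbf 1_{\mathcal B_b}.$$
On $\mathcal A$, the set $X$ has exactly $k_i$ points in each box $i\in O$, and fewer than $n$ further points in each cell of $S$. Integrate with respect to $\nu_{\rm in}(\cdot\mid\xi)$, using Theorem 2.2(b) for the local edges. The result is at most $Z(\xi)\prod_{\gamma\in\mathcal C}\rho(\gamma)$. Finally, $\int Z(\xi)\,d\nu_{\rm out}=Z_\Lambda$. ∎

**Step 3: Summation over trees.** Let $C_d$ and $\varepsilon_d$ be the constants of Lemma A.2. For $0<\varepsilon\le\varepsilon_d$, put
$$\lambda=C_d\,\varepsilon\,\overline N|J|_1,\qquad \tau=\sum_{k>N}(1+k)e^{\lambda k}\theta(k).$$

**Lemma 2.4.** *Suppose that $n\ge n_1$ and*
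$$q^{2d+1}\Big[(1+\delta e^{2m\lambda}+\eta)(1+\tau)^{(\ell/s)^d}-1\Big]\le\varepsilon.\tag{2.4}$$
*Then $C_\Lambda(b\text{ is not anchored})\le C_d\,\varepsilon$ for every $b\in\mathbb L$.*

*Proof.* Write $w=w_J$. Given $\omega$, draw an arrow from $\gamma$ to $\gamma'$ with probability $1-e^{-w(\gamma,\gamma')}$, independently for all ordered pairs of distinct contours of $\omega$.

Fix $\gamma_0\in\mathfrak c(\omega)$. Suppose the set reachable from $\gamma_0$ is $\mathcal C$. Then the arrows inside $\mathcal C$ contain a spanning tree directed away from $\gamma_0$, and no arrow leaves $\mathcal C$. These two events are independent, and the second has probability $e^{-W_J}$. Summing over $\mathcal C$ gives
$$1\le\sum_{\mathcal C:\ \gamma_0\in\mathcal C\subset\mathfrak c(\omega)}e^{-W_J}\sum_{\mathcal T}\ \prod_{(\gamma,\gamma')\in\mathcal T}w(\gamma,\gamma'),$$
where $\mathcal T$ runs over these spanning trees.

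If $b$ is not anchored, then $b\in V(\gamma_0)$ for some $\gamma_0\in\mathfrak c(\omega)$. Taking expectations and applying Lemma 2.3,
$$C_\Lambda(b\text{ is not anchored})\le\sum_{\gamma_0:\ b\in V(\gamma_0)}\rho(\gamma_0)\,\Theta(\gamma_0).\tag{2.5}$$
Here $\Theta(\gamma_0)$ is the sum of $\prod_{(\gamma,\gamma')\in\mathcal T}w(\gamma,\gamma')\rho(\gamma')$ over all finite trees $\mathcal T$ of distinct contours rooted at $\gamma_0$.

Put
$$\widetilde\rho(\gamma)=\rho(\gamma)\,e^{\lambda|u_\gamma|_1}\prod_{i\in O_\gamma}(1+k_i).$$
This is a product over the cells of $\Gamma_\gamma$. Each of these cells is sparse, is broken, or contains a crowded box. So the sum over the labels of one cell is at most the left side of (2.4). By Lemma A.2, for every $b'$,
$$\sum_{\gamma:\ b'\in V(\gamma)}\widetilde\rho(\gamma)\le C_d\,\varepsilon.\tag{2.6}$$

Let $\Theta_k$ be the part of $\Theta$ that comes from trees of depth at most $k$. We claim that $\Theta_k(\gamma)\le e^{\lambda|u_\gamma|_1}$. This is clear for $k=0$. Assume it for $k$, and note that
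$$v_{\gamma'}(b')\le\overline N\,\mathbf 1\{b'\in V(\gamma')\}\prod_{i\in O_{\gamma'}}(1+k_i).$$
Decomposing a tree at its root and using (2.6), we obtain
$$\log\Theta_{k+1}(\gamma)\le\sum_{\gamma'}w(\gamma,\gamma')\rho(\gamma')\Theta_k(\gamma')\le\sum_{b,b'}u_\gamma(b)J(b-b')\,\overline N C_d\,\varepsilon\le\lambda|u_\gamma|_1.$$
This proves the claim. Hence $\rho\,\Theta\le\widetilde\rho$, and the lemma follows from (2.5) and (2.6). ∎

**Step 4: Choice of parameters.** It remains to verify (2.4).

*The case $\psi\not\equiv0$.* Take $N=(12/c)\log z$. By (A2), (1.1) and (2.1),
$$aN\le2\log z,\qquad 2\overline N|\Psi|_1\le\tfrac14\log z.$$
Fix any $\varepsilon\le\varepsilon_d$ small enough that $\lambda\le\frac18\log z$. This restriction on $\varepsilon$ depends on neither $z$ nor $n$. Then fix $n\ge n_1$ such that $q^{2d+1}\eta\le\varepsilon/2$.

For large $z$ we have $m\le\overline N$. With a constant $C(n)$ independent of $z$,
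$$\delta e^{2m\lambda}\le C(n)\,z^{\,n+2n-m+m/4+m/4}=C(n)\,z^{-n}.$$
For $k>N$ we have $ck/4\ge3\log z$, so
$$(1+k)e^{\lambda k}\theta(k)\le\big(2qs^de^{c/2}z^{-15/8}\big)^k.$$
Thus $\delta e^{2m\lambda}$ and $\tau$ both tend to $0$ as $z\to\infty$, and (2.4) holds for large $z$. Since $\varepsilon$ can be taken arbitrarily small, Proposition 2.1 follows in this case.

*The case $\psi\equiv0$.* Take
$$N=\overline N=4e^2qz\ell^d,\qquad n=\lceil\alpha z\rceil,\qquad \varepsilon=e^{-pn/8},$$
where $\alpha>0$ is a small constant. For large $z$ we have $m\le\overline N$ and $\lambda\le1$. Using $k!\ge(k/e)^k$, we get $\tau\le\sum_{k>N}2^{-k}\le2^{1-N}$.

Next, $\sum_{k\le n}x^k/k!\le(ex/n)^n$ for $x\ge n$, and $m!\le m^m$. So, with $C$ depending only on $d,q,\ell$,
$$\delta e^{2m\lambda}\le2\Big(\frac{eqz\ell^d}{n}\Big)^n\Big(\frac{8e^2n}{z|Q^\circ|}\Big)^{8n}\le2\big(C(n/z)^7\big)^n\le2e^{-n},$$
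provided $\alpha$ is small. The left side of (2.4) is therefore $O(e^{-pn/4})$, which is at most $\varepsilon$ for large $z$. This completes the proof of Proposition 2.1. ∎

### 2.3. Symmetry breaking of the type distribution

The following coupling is standard [CCK95, GH96].

**Proposition 2.5.** *Sample $\omega$ from $C_\Lambda$. Give type $1$ to all wired clusters, and independent uniform types to the free clusters. The resulting marked configuration has law $P_\Lambda$.*

*Proof.* Fix $\zeta$ and an assignment of types that equals $1$ on $\partial\Lambda$. A graph can produce this assignment exactly when no edge joins unlike points. It then does so with probability $q^{-K}$, which cancels the weight $q^K$. The $\mu_\zeta$-probability that no edge joins unlike points is $\prod e^{-\varphi(x-y)}$, taken over the unlike pairs. ∎

## 3. Number of connected components

We now prove Theorem 2.2. Throughout, $\omega\in\mathcal A$.

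Since $\Gamma$ is a union of $*$-components of bad cells, a cell of $\mathbb L$ adjacent to $\Gamma$ either belongs to $\Gamma$ or is good. Consequently, let $b'\in\mathbb L\setminus S$ be a cell that lies in $\Gamma$ or is adjacent to it. Then:

- the points of $\xi$ in $Q_{b'}$ are exactly the regular points of $Q_{b'}$, and there are at least $n$ of them;
- if $b'\notin B$, these points are connected in $\xi$.

### 3.1. Removing points and adding local edges

For each $b\in B$, add $\kappa_b-1$ local edges to $\omega$ so that the regular points of $Q_b$ become connected. Then add one edge from $Q_b$ to each $Q_{b+e_j}$ with $b+e_j\in\mathbb L\setminus S$.

These additions lower $K$ by at most $\sum_{b\in B}(\kappa_b-1+d)$. By the two observations above, every local pair now joins points that are already connected. Adding all remaining local pairs therefore leaves $K$ unchanged.

The resulting graph is $\xi^*$ together with the points of $X$ and some further edges. It has at most $K(\xi^*)+|X|$ free clusters. This proves (a).

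### 3.2. Components inside a cell

Let $b\in B$ contain $k\ge n$ points of $\xi$. By (A3), any two of them are joined with probability at least $p$. Counting the colourings $\sigma$ with $q$ colours that are constant on components, we get
$$\mathbb E\,q^{\kappa_b}=\sum_\sigma\ \prod_{\{x,y\}:\,\sigma_x\ne\sigma_y}\big(1-f(x-y)\big).$$

There are $q$ constant colourings. Suppose the largest colour class of $\sigma$ misses $j\ge1$ points. Then every point disagrees with at least $j$ others, so there are at least $kj/2$ unlike pairs. There are at most $q(qk)^j$ such colourings. Hence, for $n$ large,
$$\mathbb E\,q^{\kappa_b-1}-1\le\sum_{j\ge1}\big(qk\,e^{-pk/2}\big)^j\le2qk\,e^{-pk/2}\le1.$$
Note also that $q^{\kappa_b-1}\mathbf 1\{\kappa_b\ge2\}\le2(q^{\kappa_b-1}-1)$.

If $b+e_j\in\mathbb L\setminus S$, the probability that no local edge joins $Q_b$ to $Q_{b+e_j}$ is at most $e^{-pn^2}$. This event is independent of $\kappa_b$. Thus
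$$\mathbb E\,q^{\kappa_b-1+d}\,\mathbf 1_{\mathcal B_b}\le q^d\big(4qk\,e^{-pk/2}+2d\,e^{-pn^2}\big)\le e^{-pn/4}$$
for all $k\ge n\ge n_1(d,q,p)$.

Different cells $b\in B$ use disjoint sets of local pairs, so the factors in (b) are independent. This proves (b).

### 3.3. Components reached by the new points

Adding all local pairs to $\omega'$ does not increase $K$. In the resulting graph, each free cluster of $\xi^*$ that is not joined to $X'$ remains a free cluster. Hence $K(\omega')\ge K(\xi^*)-N^{\rm cc}$.

To bound $N^{\rm cc}$, we divide the points of $\xi$ into three classes.

*Points in anchored cells.* All points of good cells, and all edges between such points, are retained in $\xi$. So these points lie in wired clusters of $\xi^*$ and do not contribute.

*Points in cells owned by a contour of $\mathcal C$.* Cells of $S$ contain no points of $\xi$. Each other cell of $\Gamma$ meets only one cluster of $\xi^*$, and so does each island. An island owned by a contour of $\mathcal C$ is adjacent to $\Gamma$, so there are at most $2d|\Gamma|$ such islands. This class therefore contributes at most $(2d+1)|\Gamma|$ clusters, however many points it contains.

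*Points in cells owned by a contour outside $\mathcal C$.* Here we bound the number of clusters by the number of edges from $X'$. Let $y\in Q_{b'}$. The expected number of edges between $y$ and the $m$ new points in a cell $b\in S$ is at most
$$\frac{2m}{|Q^\circ|}\int_{Q_b^\circ}f(x-y)\,dx\le2mF(b-b').$$
A cell $b'$ owned by $\gamma'$ contains at most $v_{\gamma'}(b')$ points. So this class contributes at most $W_F$ in expectation.

This proves (c), and with it Theorem 2.2. ∎

## 4. Proofs

### 4.1. Existence of Gibbs measures

We prove Proposition 1.1. The activity is fixed, and all constants are independent of $\Lambda$.

*Moment bounds.* We first show that for every $\vartheta>0$,
$$\sup_{\Lambda,i}\int e^{\vartheta n_i}\,dP_\Lambda<\infty.\tag{4.1}$$
The argument is of Dobrushin type; compare [PZ99].

Condition on the configuration outside $\Delta_i$. The conditional partition function is at least $1$, which is the weight of the empty configuration. The total weight of the configurations with $k$ points is at most
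$$\frac{(qzs^d)^k}{k!}\exp\Big(-\frac c2k(k-1)+k\sum_{j\ne i}a(i-j)n_j\Big).$$
For $\psi\equiv0$ this gives (4.1) at once.

Otherwise, let $M=\max_i\int e^{cn_i^2/4}\,dP_\Lambda$, which is finite by (1.3). Using $kn_j\le(k^2+n_j^2)/2$ and then Jensen's inequality twice, we get
$$M\le C\max_i\int\exp\Big(\frac12\sum_ja(i-j)n_j^2\Big)dP_\Lambda\le CM^{2a/c}\le CM^{1/3}.$$
So $M\le C^{3/2}$, and (4.1) follows.

Put $h_-(x)=\sum_{y\in\zeta}\psi_-(x-y)$. For $x\in\Delta_i$ we have $h_-(x)\le\sum_ja(i-j)n_j$. By convexity and (4.1),
$$\sup_{\Lambda,x}\int e^{\vartheta h_-(x)}\,dP_\Lambda<\infty\qquad\text{for every }\vartheta>0.\tag{4.2}$$
Both bounds extend to translates of $P_\Lambda$, and hence to $\overline P_\Lambda$.

*Compactness.* Let $D$ be bounded. The law of the marked configuration in $D$ has a density with respect to $\mathsf L_D$ and counting measure on the types. At a configuration of $k$ points, this density is at most
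$$e^{ak^2}\sup_x\int e^{kh_-(x)}\,dP_\Lambda.$$
Here we used that conditional partition functions are at least $1$, that $\psi_-\le a$, and Hölder's inequality.

Together with (4.1), this shows that the densities under $\overline P_\Lambda$ are uniformly integrable. The Dunford–Pettis theorem, a diagonal argument and Kolmogorov's extension theorem give a subsequence converging to some $P$ on bounded measurable local functions. By truncation, the convergence extends to local functions with uniformly bounded second moments.

The bounds (4.1) and (4.2) also hold for $P$. Moreover, $P$ is translation invariant, because a fixed shift changes $\overline P_\Lambda$ by $o(1)$ in total variation.

*The Gibbs property.* Let $\Phi$ be bounded and local, and suppose it vanishes unless $x\in D$. By the Mecke formula, $P_\Lambda$ satisfies (1.2) when $D\subset\Lambda\setminus\partial\Lambda$. For any position of $D$, both sides of (1.2) are bounded, by (4.1) and (4.2). Hence $\overline P_\Lambda$ satisfies (1.2) up to an error $o(1)$. The left side converges along our subsequence.

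For the right side, let $h_R$ be the part of $h$ that comes from particles within distance $R$ of $x$. The function $\chi=\min(1,|\psi|+\varphi)$ is integrable by (A1) and (A2), and
$$|e^{-h}-e^{-h_R}|\le e^{h_-(x)}\min\Big(1,\sum_{y\in\zeta:\ \|x-y\|>R}\chi(x-y)\Big).$$
Integrate over $x\in D$ and over the configuration. By the Cauchy–Schwarz inequality, (4.1) and (4.2), the result is at most
$$C\Big(\int_{\|x\|>R}\chi\,dx\Big)^{1/2},$$
uniformly for $\overline P_\Lambda$ and $P$.

For fixed $R$, the function $\int_D\Phi\,e^{-h_R}dx$ is local and has uniformly bounded second moments. Letting $L\to\infty$ and then $R\to\infty$ proves (1.2) for $P$ and this $\Phi$. A monotone class argument extends it to all measurable $\Phi\ge0$. ∎

### 4.2. Breaking of the symmetry

We finish the proof of Theorem 1.2. Let $P^1$ be the limit from Proposition 1.1, and let $P^t$ be its image under the exchange of the types $1$ and $t$. These are translation-invariant Gibbs measures.

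Let $\Delta$ be a cube of side at least $2\ell$, and let $\mathcal E_t$ be the event in (1.4). Every translate of $\Delta$ contains a cell, and meets at most $C(\Delta)$ cells.

Suppose such a translate lies in $\Lambda$. By Propositions 2.1 and 2.5, with $P_\Lambda$-probability at least $1-C(\Delta)\varepsilon_*(z)$, all the cells it meets are non-empty and contain only type $1$. Averaging over shifts and passing to the limit gives
$$P^t(\mathcal E_t)\ge1-C(\Delta)\,\varepsilon_*(z).$$
This proves (1.4), with an exponential rate when $\psi\equiv0$.

The events $\mathcal E_1,\dots,\mathcal E_q$ are disjoint. So the measures $P^1,\dots,P^q$ are distinct as soon as the right side exceeds $1/2$. ∎

## Appendix A. Lattice lemmas

The *exterior boundary* of a finite set $A\subset\mathbb Z^d$ consists of the sites outside $A$ that have a nearest neighbour in $A$ and are joined to infinity by a nearest-neighbour path avoiding $A$. Every nearest-neighbour path from $A$ to infinity meets it.

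**Lemma A.1** ([DP96]; see also [Tim13]). *For $d\ge2$, the exterior boundary of a finite nearest-neighbour connected subset of $\mathbb Z^d$ is $*$-connected.*

For a finite set $\Gamma$, let $V(\Gamma)$ be the complement of the infinite nearest-neighbour component of $\mathbb Z^d\setminus\Gamma$.

**Lemma A.2.** *Put $C_d=4e3^d$ and $\varepsilon_d=(2e3^d)^{-1}$. For $\varepsilon\le\varepsilon_d$ and $b\in\mathbb Z^d$,*
$$\sum_{\Gamma:\ b\in V(\Gamma)}\varepsilon^{|\Gamma|}\le C_d\,\varepsilon,$$
*where the sum runs over finite $*$-connected sets.*

*Proof.* If $|\Gamma|=k$, then $V(\Gamma)$ lies in the bounding box of $\Gamma$, whose sides contain at most $k$ sites. So $\Gamma$ contains $b+je_1$ for some $0\le j<k$. At most $(e3^d)^k$ $*$-connected sets of size $k$ contain a given site. The sum is therefore at most $\sum_{k\ge1}k(e3^d\varepsilon)^k\le4e3^d\varepsilon$. ∎
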